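\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\newcommand\frp{\mathfrak p}
\newcommand\frq{\mathfrak q}
\newcommand\frn{\mathfrak n}
\newcommand\hrho{\widehat\rho}
\newcommand\irho{\rho_{\mathrm{int}}}

\begin{document}

\title{Fat points with asymptotic resurgence one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harbourne, Kettinger and Zimmitti asked whether a fat point ideal in $\P^N$
with asymptotic resurgence $1$ has resurgence $1$, and whether its symbolic
and ordinary powers coincide. We show that the first implication holds exactly
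for $N\leq 3$ and the second exactly for $N\leq 2$. For $N\geq 3$ the largest
resurgence of such an ideal is $(N-1)/2$, and as $N$ varies every rational
number $\geq 1$ occurs. Each of our examples consists of one fat point
and a finite subgroup of a torus.

\medskip\noindent
\textbf{Mathematics Subject Classification (2020)}\enspace
13A15, 13B22, 14C20, 14N20
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\frp_1,\dots,\frp_n\subset S=\C[x_0,\dots,x_N]$ be the ideals of distinct
points of $\P^N$, and let $\nu_1,\dots,\nu_n$ be positive integers.
The associated \emph{fat point ideal} and its \emph{symbolic powers} are
$$I=\bigcap_{i=1}^n\frp_i^{\nu_i},\qquad I^{(m)}=\bigcap_{i=1}^n\frp_i^{m\nu_i}.$$
The difference between symbolic and ordinary powers is measured by the
\emph{resurgence} of Bocci and Harbourne \cite{BH} and the
\emph{asymptotic resurgence} of Guardo, Harbourne and Van Tuyl \cite{GHVT}:
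$$\rho(I)=\sup\Big\{\frac mr:\ I^{(m)}\not\subset I^r\Big\},\qquad
\hrho(I)=\sup\Big\{\frac mr:\ I^{(mk)}\not\subset I^{rk}\text{ for all }k\gg0\Big\}.$$
The containment theorem of Ein, Lazarsfeld and Smith \cite{ELS} and of
Hochster and Huneke \cite{HoHu} gives
$$1\leq\hrho(I)\leq\rho(I)\leq N.$$
Bisui, H\`a and Mahato \cite{BHM} have recently proved that the last
inequality is strict if $I$ is radical and $N\geq2$. This note is about the
other end of the range.

Write $\ell(I)$ for the analytic spread of $I$. This is the least number of
generators of a reduction of $I$ in the localization of $S$ at the irrelevant
ideal. Harbourne, Kettinger and Zimmitti \cite[Theorem 2.4]{HKZ} established
the implications
\begin{equation}\label{eq:chain}
I^{(m)}=I^m\text{ for all }m\ \Longrightarrow\ \rho(I)=1\ \Longrightarrow\
\hrho(I)=1\ \Longrightarrow\ \ell(I)=N.
\end{equation}
By a result of DiPasquale, Francisco, Mermin and Schweig
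\cite[Corollary 4.16]{DFMS}, the condition $\hrho(I)=1$ holds if and only if
$I^{(m)}$ equals the integral closure $\overline{I^m}$ for all $m$.
The following problems are Questions 4.2, 4.4 and 4.6 in \cite{HKZ}.

\begin{question}[Harbourne, Kettinger, Zimmitti]\label{q:hkz}
Let $I$ be a fat point ideal in $\P^N$.
\begin{enumerate}
\item[(i)] Does any of the conditions $\rho(I)=1$, $\hrho(I)=1$, $\ell(I)=N$
imply that $I^{(m)}=I^m$ for all $m$?
\item[(ii)] Does $\hrho(I)=1$ imply $\rho(I)=1$?
\item[(iii)] Can the number
$\irho(I)=\sup\{m/r:\ \overline{I^m}\not\subset I^r\}$ be larger than $1$?
\end{enumerate}
\end{question}

If $N=1$ or $I$ is radical, then each of the four conditions in
\eqref{eq:chain} says that $I$ is a complete intersection; see
\cite[Theorem 2.4]{HKZ}, which rests on a theorem of Cowsik and Nori \cite{CN}.
For arbitrary fat points a Brian\c con--Skoda type theorem gives
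$\overline{I^{r+N-1}}\subset I^r$, see \cite[Corollary 2.8]{HKZ}. So for
$N\geq2$ the condition $\hrho(I)=1$ implies $\rho(I)\leq N/2$, which settles
(ii) in the plane. Outside the class of fat points, DiPasquale and Drabkin
\cite[Remark 3.5]{DD} gave a squarefree monomial ideal of resurgence $1$
whose symbolic and ordinary powers differ.

Our main result is the following.

\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item[\rm(a)] Let $N\geq2$ and let $I$ be a fat point ideal in $\P^N$ with
$\ell(I)=N$. Then
$$I^{(r+N-2)}\subset I^r\quad\text{for all }r\geq1.$$
In particular $\hrho(I)=1$. If $N=2$, then $I^{(m)}=I^m$ for all $m$.
If $N\geq3$, then $\rho(I)\leq(N-1)/2$.
\item[\rm(b)] For all integers $N\geq3$ and $2\leq t\leq N-1$ there is a fat
point ideal $I$ in $\P^N$ such that $I^{(m)}\neq I^m$ for all $m\geq2$ and
$$\hrho(I)=1,\qquad \rho(I)=\irho(I)=\frac{N-1}{t}.$$
\end{enumerate}
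\end{theorem}

Thus the answer to (i) is positive for $N\leq2$ and, taking $t=N-1$, negative
in all three versions for every $N\geq3$. The answer to (ii) is positive
for $N\leq3$ and negative for $N\geq4$. The answer to (iii) is positive.
Moreover, the last implication in \eqref{eq:chain} is an equivalence,
and the case $t=2$ shows that the bound in (a) is sharp in every dimension
$N\geq3$.

Section \ref{sec:P3} presents an example in $\P^3$. Parts (a) and (b) of the
theorem are proved in Sections \ref{sec:bound} and \ref{sec:cyclic}.
We verify non-containments by the method used in \cite{DST} for the dual Hesse
configuration: we find generators of $I$, write down a form of low degree in
the symbolic power, and compare coefficients.

\section{A triple point and 37 simple points}\label{sec:P3}

In this section $S=\C[w,x,y,z]$. Fix a primitive $37$th root of unity $\zeta$,
and put
$$O=(1:0:0:0),\qquad
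X=\{(1:\zeta^{j}:\zeta^{10j}:\zeta^{26j}):\ j=1,\dots,37\}.$$
Let $\frp=(x,y,z)$ and $\frq=(x^3,y^3,z^3)$. We study the fat point ideal
$$I=\frp^3\cap I(X).$$
The forms
$$f_1=wx^3-y^4,\quad f_2=wy^3-z^4,\quad f_3=wz^3-x^4,\quad g=w^3-xyz$$
vanish on $X$. The three quartics have no common zero on the plane $w=0$.
So $J=(f_1,f_2,f_3)$ is a complete intersection of degree $64$, and $w$ is a
nonzerodivisor modulo $J$. By Nakayama's lemma $J$ agrees with $\frq$ locally
at $O$, where it therefore has colength $27$. Since $64=27+37$, we obtain
\begin{equation}\label{eq:J3}
J=\frq\cap I(X).
\end{equation}

\begin{lemma}\label{lem:gen3}
We have $I=J+g\,\frp^3$ and $\ell(I)=3$.
\end{lemma}

\begin{proof}
It is clear that $J+g\,\frp^3\subset I$. Let $\mathcal B$ be the set of
monomials $x^ay^bz^c$ with $a,b,c\leq2$ and $a+b+c\geq3$. In the chart $w=1$
the polynomial $g$ is invertible modulo $\frq$, so the products $gB$ with
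$B\in\mathcal B$ form a basis of $\frp^3/\frq$. Hence for a form $h\in I$
there are $k\geq0$ and $c_B\in\C[w]$ such that
$$w^kh-\sum_{B\in\mathcal B}c_B\,gB\in\frq.$$
This element lies also in $I(X)$, so it lies in $J$ by \eqref{eq:J3}.

Take $k$ minimal and suppose that $k>0$. Setting $w=0$ gives
$$\sum_{B\in\mathcal B}c_B(0)\,xyzB\in(x^4,y^4,z^4).$$
The monomials $xyzB$ are distinct and lie outside this ideal, so all $c_B(0)$
vanish. We can then divide the relation by $w$, contradicting the choice of
$k$. Hence $k=0$ and $h\in J+g\,\frp^3$.

Finally, $g\,\frq\subset J$ by \eqref{eq:J3}, and $\frp^3$ is integral over
$\frq$. So $J$ is a reduction of $I$. Since $I$ has height $3$, it follows
that $\ell(I)=3$.
\end{proof}

By Theorem \ref{thm:main}(a), proved in the next section, we have
$I^{(m+1)}\subset I^m$ for all $m$, and so $\rho(I)=1$. Nevertheless, no power
$I^m$ with $m\geq2$ is symbolic.

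\begin{theorem}\label{thm:P3}
Let
$$f=w^4x^2y^2z^2-4wx^3y^3z^3+x^7y^3+y^7z^3+z^7x^3.$$
Then $f_1^{m-2}f\in I^{(m)}\setminus I^m$ for every $m\geq2$.
\end{theorem}

\begin{proof}
In the chart $w=1$ each of the five monomials of $f$ takes the value $1$ on
$X$. So at every point of $X$ we have
$$f=1-4+1+1+1=0,\qquad x\frac{\partial f}{\partial x}=2-12+7+0+3=0.$$
The same computation applies to the derivatives with respect to $y$ and $z$.
Since also $f\in\frp^6$, we get $f\in I^{(2)}$ and $f_1^{m-2}f\in I^{(m)}$.

Lemma \ref{lem:gen3} gives
$$I^m\subset J^{m-1}+\sum_{l=2}^mJ^{m-l}(g\,\frp^3)^l.$$
The summand with index $l$ is generated in degree $4m+2l\geq4m+4$, while
$f_1^{m-2}f$ has degree $4m+2$. If this form were in $I^m$, it would therefore
be in $J^{m-1}\subset\frq^{m-1}$. But the monomial $w^{m+2}x^{3m-4}y^2z^2$
occurs in it with coefficient $1$ and does not belong to the monomial ideal
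$\frq^{m-1}$.
\end{proof}

\section{Fat points of analytic spread $N$}\label{sec:bound}

We use two standard properties of an ideal $J$ generated by a regular sequence
in a regular local ring $R$: the modules $J^k/J^{k+1}$ are free over $R/J$,
and the powers $J^k$ have no embedded primes.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The containment is clear for $r=1$, so let $r\geq2$. Let $R$ be the
localization of $S$ at the irrelevant ideal, and let $J$ be a reduction of $IR$
with $N$ generators. The minimal primes of $J$ are the ideals $\frp_iR$.
They have height $N$, so the generators form a regular sequence.
Containments of homogeneous ideals can be checked in $R$, so it suffices to
prove that
\begin{equation}\label{eq:BS}
I^{(r+N-2)}R\subset J^{r-1}I.
\end{equation}
In the exact sequence
$$0\longrightarrow J^{r-1}/J^{r-1}I\longrightarrow R/J^{r-1}I
\longrightarrow R/J^{r-1}\longrightarrow0$$
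the first module is $(J^{r-1}/J^r)\otimes_RR/IR$, which is free over $R/IR$.
Hence all associated primes of $R/J^{r-1}I$ are among the $\frp_iR$, and
we may check \eqref{eq:BS} in the rings $A=S_{\frp_i}$.

Let $\frn$ be the maximal ideal of $A$ and put $\nu=\nu_i$. The associated
graded ring of $A$ is a polynomial ring in $N$ variables over a field. Since
$JA$ is a reduction of $IA=\frn^\nu$, the classes of the $N$ generators of $J$
in $\frn^\nu/\frn^{\nu+1}$ generate an ideal of finite colength in this ring.
Such a complete intersection contains all forms of degree greater than
$N(\nu-1)$. By Nakayama's lemma,
$$\frn^a=J\frn^{a-\nu}\quad\text{for all }a\geq N\nu.$$
Applying this $r-1$ times and using $N\geq2$, we obtain
$$I^{(r+N-2)}A=\frn^{(r+N-2)\nu}=J^{r-1}\frn^{(N-1)\nu}\subset J^{r-1}IA.$$
This proves \eqref{eq:BS}.

Consequently $I^{(m)}\not\subset I^r$ forces $r\geq2$ and $m\leq r+N-3$.
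This gives $\hrho(I)=1$. For $N=2$ it gives $I^{(m)}=I^m$ for all $m$, and for
$N\geq3$ it gives $\rho(I)\leq1+(N-3)/2=(N-1)/2$.
\end{proof}

\section{Cyclic binomial configurations}\label{sec:cyclic}

We now extend the example of Section \ref{sec:P3} to $\P^N$ with $N\geq3$.
Giving the binomials different degrees will allow us to prescribe the
resurgence.

Fix a rational number $\lambda$ with $1/N<\lambda<1$. Choose positive multiples
$e_1,\dots,e_N$ of $N^2$ such that
$$e_1>e_2=\dots=e_N\quad\text{and}\quad e_1=\lambda E,
\quad\text{where }E=e_1+\dots+e_N.$$
For $\lambda=a/b$ one can take $e_1=N^2(N-1)a$ and $e_2=N^2(b-a)$.
Put $d_i=e_i+N$ and $x_{N+1}=x_1$, and define
$$f_i=x_0^{e_i}x_i^N-x_{i+1}^{d_i}\qquad(1\leq i\leq N),$$
$$J=(f_1,\dots,f_N),\qquad\frp=(x_1,\dots,x_N),\qquad\frq=(x_1^N,\dots,x_N^N).$$
In what follows multi-indices have $N$ nonnegative integer entries, and we
write $x^{\mathbf a}=x_1^{a_1}\cdots x_N^{a_N}$ and
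$|\mathbf a|=a_1+\dots+a_N$.

The forms $f_i$ have no common zero on the hyperplane $x_0=0$, so $J$ is a
complete intersection. If $x_i=0$ at a common zero for some $i\geq1$, then also
$x_{i+1}=0$, and so the point is $O=(1:0:\dots:0)$. By Nakayama's lemma $J$
agrees with $\frq$ locally at $O$. The set $X$ of the remaining zeros lies in
the torus $(\C^*)^N$ of the chart $x_0=1$. On this torus
$$f_i=x_i^N(1-y_i),\qquad\text{where }y_i=x_{i+1}^{d_i}/x_i^N.$$
The exponent matrix of the $y_i$ has determinant
$\pm(d_1\cdots d_N-N^N)\neq0$. So $(y_1,\dots,y_N)$ is an \'etale isogeny of
the torus with kernel $X$, and the functions $z_i=1-y_i$ are local coordinates
at every point of $X$. Since the powers of $J$ have no embedded primes,
\begin{equation}\label{eq:Jm}
J^m=\frq^m\cap I(X)^{(m)}\quad\text{for all }m\geq1,
\end{equation}
and $x_0$ is a nonzerodivisor modulo $J^m$. Our fat point ideal is
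$$I=\frp^N\cap I(X).$$

Let $Y=y_1\cdots y_N=\prod_{i=1}^Nx_{i+1}^{e_i}$. For $1\leq s\leq N-1$
consider
$$1-Y\sum_{|\mathbf c|\leq s-1}z^{\mathbf c}.$$
Its nonconstant terms are multiples of the monomials $Yy^{\mathbf c}$ with
$|\mathbf c|\leq s-1$. These have nonnegative exponents because $e_i\geq N^2$,
and their degrees are $E+\sum c_ie_i$. The largest degree is attained only for
$\mathbf c=(s-1,0,\dots,0)$, and this monomial has coefficient $\pm1$. So the
expression is a polynomial of degree
$$D_s=E+(s-1)e_1=\big(1+(s-1)\lambda\big)E.$$
Let $g_s$ be its homogenization, and put $g_0=1$. For $1\leq s\leq N-1$ we have
\begin{equation}\label{eq:gs}
g_s\in I(X)^{(s)},\qquad g_s-x_0^{D_s}\in\frp^E\subset\frq^N,\qquad
g_s|_{x_0=0}=\pm Yy_1^{s-1}.
\end{equation}
The first property holds because $\sum_{\mathbf c}z^{\mathbf c}$ is the Taylor
series of $1/Y$ at each point of $X$. The inclusion $\frp^E\subset\frq^N$
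holds because $E\geq N^3$.

These forms give generators of all symbolic powers of $I$.

\begin{lemma}\label{lem:gen}
For every $m\geq1$,
$$I^{(m)}=\sum_{s=0}^{\min(m,N-1)}g_s\,\frp^{Ns}J^{m-s}.$$
In particular $I=J+g_1\frp^N$ and $\ell(I)=N$.
\end{lemma}

\begin{proof}
The right hand side is contained in $I^{(m)}$ by \eqref{eq:gs}.
Let $\mathcal F$ be the family of forms
$$F=x^{\mathbf a}f_1^{b_1}\cdots f_N^{b_N}g_s,$$
indexed by the triples $(\mathbf a,\mathbf b,s)$ with
$$0\leq a_i\leq N-1,\qquad s=m-|\mathbf b|\geq1,\qquad|\mathbf a|\geq Ns.$$
These conditions force $s\leq N-1$, and every $F$ lies in the right hand side.

\smallskip
\noindent\textbf{Claim.} The forms $F|_{x_0=0}$ with $F\in\mathcal F$ are
linearly independent modulo $J_0^m$, where
$J_0=(x_2^{d_1},\dots,x_N^{d_{N-1}},x_1^{d_N})$.

\smallskip
By \eqref{eq:gs}, $F|_{x_0=0}$ is a monomial up to sign. Divide its exponent of
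$x_{i+1}$ by $d_i$. The quotient is $b_1+s-1$ for $i=1$ and $b_i$ for $i>1$.
The remainder is
$$a_{i+1}+e_i\quad\text{for }i<N,\qquad a_1+e_N-N(s-1)\quad\text{for }i=N,$$
as all these numbers lie between $0$ and $d_i-1$. The quotients add up to
$m-1$, so the monomial is not in $J_0^m$. Since $0\leq a_1\leq N-1$, the
remainders determine $\mathbf a$ and $s$, and then the quotients determine
$\mathbf b$. So the monomials are distinct, which proves the Claim.

\smallskip
In the chart $x_0=1$ the part of lowest degree of $F$ is
$x^{\mathbf a+N\mathbf b}$. Every monomial in $\frp^{Nm}$ but not in $\frq^m$
arises in this way exactly once. Hence in this chart $\mathcal F$ is a basis of
$\frp^{Nm}/\frq^m$. For a form $h\in I^{(m)}$ we can therefore find $k\geq0$
and $c_F\in\C[x_0]$ such that
$$x_0^kh-\sum_{F\in\mathcal F}c_FF\in\frq^m\cap I(X)^{(m)}=J^m.$$
Take $k$ minimal. If $k>0$, then setting $x_0=0$ and using the Claim shows that
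all $c_F(0)$ vanish, so we can divide the relation by $x_0$. Hence $k=0$, and
$h$ lies in the right hand side.

Finally, $g_1\frq\subset J$ by \eqref{eq:Jm}, and $\frp^N$ is integral over
$\frq$. So $J$ is a reduction of $I$, and $\ell(I)=N$.
\end{proof}

We can now solve the containment problem for $I$ completely.

\begin{theorem}\label{thm:containment}
Let $m,r\geq1$ and put $\sigma=\min(m,N-1)$. Then
$$I^{(m)}\subset I^r\quad\text{if and only if}\quad
r\leq m-\sigma+1+(\sigma-1)\lambda.$$
\end{theorem}

\begin{proof}
For $1\leq s\leq N-1$ put
$$r_s=\lfloor D_s/E\rfloor=1+\lfloor(s-1)\lambda\rfloor.$$
Since $\lambda<1$, the integers $s-r_s$ are nonnegative and nondecreasing in
$s$. Put $j=m-\sigma$. We have to show that $I^{(m)}$ is contained in
$I^{j+r_\sigma}$ but not in $I^{j+r_\sigma+1}$.

By \eqref{eq:gs} and \eqref{eq:Jm},
$$g_s-x_0^{D_s-r_sE}g_1^{r_s}\in\frq^N\cap I(X)^{(r_s)}\subset J^{r_s}.$$
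It follows that
$$g_s\,\frp^{Ns}\subset J^{r_s}+(g_1\frp^N)^{r_s}\subset I^{r_s}.$$
So for $1\leq s\leq\sigma$ the summand with index $s$ in Lemma \ref{lem:gen}
is contained in $I^{m-s+r_s}\subset I^{j+r_\sigma}$. The remaining summand
$J^m$ is contained in $I^{j+r_\sigma}$ as well. This proves the containment.

For the non-containment put $u=r_\sigma+1$. Choose $\mathbf a$ with all
$a_i\leq N-1$ and $|\mathbf a|=N\sigma$, and let
$$h=x^{\mathbf a}f_N^{\,j}\,g_\sigma\in I^{(m)}.$$
Lemma \ref{lem:gen} gives
$$I^{j+u}\subset J^{j+1}+\sum_{l=u}^{j+u}J^{j+u-l}(g_1\frp^N)^l.$$
Every $f_i$ has degree at least $d_N$, and $g_1\frp^N$ is generated in degree
$E+N\geq d_N$. So the last sum contains no nonzero form of degree less than
$jd_N+u(E+N)$. On the other hand, $uE-D_\sigma$ is a positive multiple of
$N^2$, and $N^2>N\sigma$. Therefore
$$\deg h=jd_N+N\sigma+D_\sigma<jd_N+uE.$$
If $h$ were in $I^{j+u}$, it would thus be in $J^{j+1}\subset\frq^{j+1}$.
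This is impossible, because in the chart $x_0=1$ the part of lowest degree
of $h$ is the monomial $x^{\mathbf a}x_N^{Nj}\notin\frq^{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Put
$$\lambda_0=\frac{t-1}{N-2},\qquad\lambda=\lambda_0-\frac1{N^2}.$$
Then $1/N<\lambda<1$. Let $I$ be the ideal constructed above for this
$\lambda$. Lemma \ref{lem:gen} and part (a) give $\hrho(I)=1$. Hence
$I^{(m)}=\overline{I^m}$ for all $m$, and $\irho(I)=\rho(I)$. By Theorem
\ref{thm:containment} we have $I^{(m)}\not\subset I^m$ for all $m\geq2$, and
also $I^{(N-1)}\not\subset I^t$. In particular $\rho(I)\geq(N-1)/t$.

Conversely, suppose that $I^{(m)}\not\subset I^r$, and put
$\sigma=\min(m,N-1)$ and $j=m-\sigma$. Theorem \ref{thm:containment} gives
$$r-j-1-(\sigma-1)\lambda_0>-\frac{\sigma-1}{N^2}>-\frac1{N-2}.$$
The left hand side is an integer multiple of $1/(N-2)$, so it is nonnegative.
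Moreover
$$1+(\sigma-1)\lambda_0\geq\frac{\sigma t}{N-1},$$
since both sides are affine functions of $\sigma$ and the inequality holds for
$\sigma=1$ and $\sigma=N-1$. We conclude that
$$r\geq j+\frac{\sigma t}{N-1}\geq\frac{mt}{N-1}.$$
Hence $\rho(I)=(N-1)/t$.
\end{proof}

For fixed $N\geq3$, Theorem \ref{thm:main}(a) shows that the resurgence of a
fat point ideal with $\hrho(I)=1$ has the form $1+j/r$ with integers
$0\leq j\leq N-3$ and $r\geq2$. Part (b) realizes the smallest and the largest
of these numbers, but only some of those in between.

\begin{question}
For fixed $N\geq4$, which of the numbers $1+j/r$ occur as the resurgence of a
fat point ideal in $\P^N$ with asymptotic resurgence $1$? Do only finitely many
occur?
\end{question}

In $\P^4$ the values $1$ and $3/2$ occur, and we do not know whether $4/3$ does.

\end{document}
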